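\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hk}{\operatorname{hk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Arbitrary Diagrams, Hook Lengths,\\ and the Space of Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

{\small\noindent
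We give character and dimension formulas for the generalized Schur module
of an arbitrary diagram, over $\CC$, correct up to a simply exponential
factor. If the diagram has $N$ squares, its character agrees with an
explicit product of $N$ linear forms to within $12^N$ on the positive
dominant chamber. The same product determines every weight multiplicity
to within $120^N$. The hook length formula is a lower bound for the
dimension of every generalized Specht module, and is never too small by
more than $11^N$.

On the geometric side, we determine the degree of every configuration
variety to within a factor exponential in its dimension. This gives, to the
same accuracy, the number of simplices in $\PP^{n-1}$ satisfying Schubert
divisor conditions on their faces.
}

\section*{Introduction}

A finite set $D$ of $N$ squares in the plane gives rise to three problems.

{\bf Algebraic:} find the character $\chi_D$ of the Schur module $S_D$.
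This is the representation of $GL(n)$ obtained from $(\CC^n)^{\otimes D}$ by
symmetrizing along the rows of $D$ and antisymmetrizing along its columns.
(For a Young diagram, the answer is Weyl's formula.)

{\bf Combinatorial:} find the dimension of the Specht module $\Sp_D$, the
corresponding representation of the symmetric group. (For a Young diagram,
the answer is the hook length formula.)

{\bf Geometric:} find the degree of the configuration variety $\FF_D$.
It compactifies the space of simplices in $\PP^{n-1}$, where we record only
the faces indexed by the columns of $D$. (For a Young diagram, it is a flag
variety.)

\medskip

Exact answers are known for special classes of diagrams. Magyar
\cite{M1}, \cite{M2} and Reiner and Shimozono \cite{RS} treat northwest and
strongly separated diagrams, and Liu \cite{Liu} treats forests.
Van der Kallen and Magyar \cite{KM} treat diagrams with three rows, by means of
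the space of triangles. Their formulas come from a desingularization, and they
ask for desingularizations of the higher spaces of simplices; for tetrahedra
see \cite{BGS}. For a general diagram one knows which weights occur \cite{FMS}.
There are also general bounds, which compare a weight multiplicity with $1$
and with the number of spanning vectors \cite{MST}, \cite{LZZ}. These two
quantities can differ by a factor $N!$.

In this paper we solve the three problems for {\em all} diagrams, up to a
simply exponential factor. Arrange the rows in order of decreasing length.
For a square $b$, let $u(b)$ be its position in its column, counted from the
top, and let $h(b)$ be the larger of the lengths of its row and its column.
Our character formula (Theorem \ref{main}) is
$$
\chi_D(x)\;=\;e^{O(N)}\prod_{b\in D}
\Bigl(x_{u(b)}+\frac1{h(b)}\sum_{k>h(b)}x_k\Bigr),
\qquad x_1\ge\cdots\ge x_n\ge0,
$$
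together with a version for each separate weight multiplicity. The constants
are absolute, so the formula is uniform in $D$, $n$, $x$ and the weight.
Since multiplicities range from $1$ to $N!$, an error $e^{O(N)}$ leaves the
whole factorial part determined. We also obtain the number of irreducible
summands of $S_D$ (Corollary \ref{length}).

Behind this lies an exact inequality (Theorem \ref{hook}):
$$
\dim \Sp_D\;\ge\;\frac{N!}{\prod_{b\in D}\hk(b)},
$$
where $\hk(b)$ is the hook length of $b$ inside $D$. For skew shapes this is
due to Morales, Pak and Panova \cite{MPP}, who derive it, with a reverse
inequality up to $2^N$, from Naruse's formula.

If $n$ is fixed and the rows become long, an error $e^{O(N)}$ is too large.
In that range the growth of $\dim S_D$ is governed by the degree of $\FF_D$.
Theorem \ref{degree} compares this degree with the volume of a sum of matching
polytopes, with an error depending only on $\dim\FF_D$.

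We use neither a basis of $S_D$ nor a desingularization. Instead we bound the
Gram matrix of the natural spanning set by means of the Capelli identity,
which shows that large subsets of this set span large subspaces. A degeneration
of minors adapts the estimate to any weight, and an inequality of Gurvits
passes from values of polynomials to their coefficients. A reader who wants
only the formulas will find them in sections \ref{hookstate}, \ref{charstate},
\ref{dimension} and \ref{degstate}.

\vspace{1em}
\noindent{\small
{\bf Contents.}\ \ {\bf 1.} Definitions\ \ \
{\bf 2.} The Specht module\ {\bf 2.1} Hook inequality\
{\bf 2.2} Capelli operators\ {\bf 2.3} Mixed symmetrizers\
{\bf 2.4} Proof of Thm \ref{hook}\ \ \
{\bf 3.} The Schur module\ {\bf 3.1} Character formula\
{\bf 3.2} Upper bound\ {\bf 3.3} Degenerating the minors\
{\bf 3.4} Proof of Thm \ref{main}\ {\bf 3.5} Dimension formula\ \ \
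{\bf 4.} The space of simplices\ {\bf 4.1} Degree formula\
{\bf 4.2} Commuting root vectors\ {\bf 4.3} A Gaussian integral\
{\bf 4.4} Characteristic numbers\ \ \
{\bf 5.} Appendix: Values and coefficients\ \ \ References}

\section{Definitions}

We mostly follow the notation of \cite{KM}, and work over $\CC$ throughout.
A {\em diagram} $D$ is a finite set of pairs of positive integers. The
{\em square} $b=(i,j)$ lies in row $i$ and column $j$, with row $1$ at the top.
We write $N=|D|$. The $j$th column is identified with the set $C_j$ of its row
indices, and $r_i$, $c_j$ denote the numbers of squares in row $i$ and column $j$.
For $b=(i,j)\in D$ put
$$
h(b)=\max(r_i,c_j),\qquad u(b)=\#\{i'\in C_j\mid i'\le i\}.
$$
We call $u(b)$ the {\em depth} of $b$. The {\em hook length} $\hk(b)$ counts $b$
itself, the squares of $D$ to its right in its row, and the squares of $D$ below
it in its column. Thus $\hk(b)<2h(b)$. Let $H_D=\prod_b\hk(b)$.

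Let $\Sigma_D$ be the group of permutations of $D$. Let
$\alpha_D,\beta_D\in\CC[\Sigma_D]$ be the idempotents which symmetrize the rows
and antisymmetrize the columns. The {\em Schur module} and {\em Specht module} are
$$
S_D=(\CC^n)^{\otimes D}\alpha_D\beta_D,\qquad
\Sp_D=\CC[\Sigma_D]\,\alpha_D\beta_D .
$$
Up to isomorphism they do not depend on the order of the rows or columns.
We write the $GL(n)$-character of $S_D$ as
$\chi_D(x)=\sum_\nu K_{D,\nu}\,x^\nu$. For $n=N$, the weight space of weight
$(1,\ldots,1)$ is $\Sp_D$.

Let $v_1,\ldots,v_n$ be the standard basis of $\CC^n$, and $[1,n]=\{1,\ldots,n\}$.
The tensor power has a basis $v_F$ indexed by the {\em fillings} $F:D\to[1,n]$.
We write $x^F=\prod_b x_{F(b)}$.

We shall use the usual model of $S_D$ by products of minors. Let $z=(z_{ik})$
be a matrix of variables with $n$ columns, and let $\Delta(C,T)$ be its minor on
the rows $C$ and columns $T$. A {\em tabloid} $\tau$ is a choice of a subset
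$T_j\subset[1,n]$ of size $c_j$ for each $j$. Its weight is the vector counting
the occurrences of each $k\in[1,n]$. Put
$$
\Delta_\tau=\prod_j\Delta(C_j,T_j),\qquad W_D=\Span_\tau(\Delta_\tau).
$$
The map $v_F\mapsto\prod_{(i,j)\in D}z_{i,F(i,j)}$ identifies
$(\CC^n)^{\otimes D}\beta_D\alpha_D$ with $W_D$. The operators
$\alpha_D\beta_D$ and $\beta_D\alpha_D$ are adjoint and commute with the unitary
group, so their images are isomorphic. Hence $W_D\cong S_D$.

Finally, suppose that all rows of $D$ lie in $[1,n]$. Let
$V_C=\Span(v_i\mid i\in C)$. The {\em configuration variety} $\FF_D$ is the
closure of the $GL(n)$-orbit of $(V_{C_j})_j$ in
$\Gr(D)=\prod_j\Gr(c_j,\CC^n)$. Degrees are taken in the Segre--Pl\"ucker
embedding. If $mD$ denotes $D$ with each column repeated $m$ times, then
$\bigoplus_m W_{mD}$ is the homogeneous coordinate ring of $\FF_D$. So for
$d=\dim\FF_D$,
\begin{equation}\label{hilbert}
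\dim S_{mD}=\frac{\deg\FF_D}{d!}\,m^d+O(m^{d-1}).
\end{equation}

\section{The Specht module}

\subsection{Hook inequality}\label{hookstate}

We begin with
\begin{thm}\label{hook}
For every diagram $D$ with $N$ squares,
$$
\frac{N!}{H_D}\;\le\;\dim\Sp_D\;\le\;11^N\,\frac{N!}{H_D}.
$$
\end{thm}
The rows and columns may be taken in any order. The left inequality is an
equality for Young diagrams.

If $D$ is the Rothe diagram of a permutation $w$, then $\dim\Sp_D$ is the number
of reduced words of $w$ \cite{Kr}. So the Theorem gives a hook length formula for
this number, valid for all $w$ up to a factor $11^{\ell(w)}$.

The next two sections prove more than the Theorem requires. We will need the
extra strength for the character formula.

\subsection{Capelli operators}

Give $\CC[z]$ the Hermitian inner product in which the monomials are orthogonal
and $\|z^a\|^2=\prod a_{ik}!$. The adjoint of multiplication by $z_{ik}$ is
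$\partial/\partial z_{ik}$, and $\|\Delta(C,T)\|^2=|C|!$. We need two classical
facts.

\medskip\noindent
{\bf Bombieri's inequality} \cite{BBEM}. For homogeneous $f$ and $g$, we have
$\|fg\|\ge\|f\|\,\|g\|$.

\medskip\noindent
{\bf Capelli's identity} (see \cite{HU}). Let $C$ be a set of $c$ rows, and let
$GL(c)$ act on $\CC[z]$ by linear substitutions of these rows. The operator
$$
\Omega_C=\sum_{|T|=c}\Delta(C,T)\,\Delta(C,T)^*
$$
acts on the isotypic component of highest weight $\lambda$ by the scalar
$\prod_{u=1}^c(\lambda_u+c-u)$. Here $\Delta(C,T)$ acts by multiplication,
and $*$ denotes the adjoint.

\begin{prop}\label{frame}
If $f$ is homogeneous of degree $r_i$ in the $i$th row of $z$, for each $i$, then
$$
\sum_\tau|\langle f,\Delta_\tau\rangle|^2\;\le\;H_D\,\|f\|^2 .
$$
\end{prop}

\pf We induct on the number of columns, the empty diagram being trivial. Let
$C=\{i_1<\cdots<i_c\}$ be the leftmost column, and $D'$ the rest of $D$.
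Each $\Delta(C,T)^*f$ has the row degrees of $D'$. Hence
$$
\sum_\tau|\langle f,\Delta_\tau\rangle|^2
=\sum_T\sum_{\tau'}|\langle\Delta(C,T)^*f,\Delta_{\tau'}\rangle|^2
\le H_{D'}\sum_T\|\Delta(C,T)^*f\|^2
=H_{D'}\langle\Omega_Cf,f\rangle .
$$

Now $f$ has $GL(c)$-weight $\rho=(r_{i_1},\ldots,r_{i_c})$. So its component of
type $\lambda$ vanishes unless $\lambda$ majorizes $\rho$. Let
$\delta=(c-1,\ldots,1,0)$. Since $\lambda$ and $\delta$ are both decreasing,
$\lambda+\delta$ then majorizes $\rho+\delta$. The product of the coordinates is
a Schur-concave function of a nonnegative vector, so
$$
\prod_u(\lambda_u+c-u)\;\le\;\prod_u(r_{i_u}+c-u).
$$
The right side is the product of the hook lengths in the leftmost column, namely
$H_D/H_{D'}$. As $\Omega_C$ is self-adjoint, we get
$\langle\Omega_Cf,f\rangle\le(H_D/H_{D'})\|f\|^2$. \done

\begin{cor}\label{span}
For any set $\TT$ of tabloids of $D$,
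$$
\dim\Span(\Delta_\tau\mid\tau\in\TT)\;\ge\;|\TT|\,\frac{\prod_jc_j!}{H_D}.
$$
\end{cor}

\pf Sum Proposition \ref{frame} over an orthonormal basis of the span, keeping
only the terms with $\tau\in\TT$. This gives
$\sum_{\tau\in\TT}\|\Delta_\tau\|^2\le H_D\dim\Span$. By Bombieri's inequality,
$\|\Delta_\tau\|^2\ge\prod_jc_j!$. \done

\subsection{Mixed symmetrizers}

For upper bounds we assign each square to the longer of its row and its column.
Let
$$
A=\{(i,j)\in D\mid r_i\ge c_j\},\qquad B=D\setminus A .
$$
A {\em line} is a nonempty row of $A$ or a nonempty column of $B$. The lines
partition $D$. On a line $L$ the function $h$ has a constant value $h_L$, the
length of the corresponding row or column of $D$. Hence
\begin{equation}\label{lines}
\sum_{L\subset A}h_L\le N,\qquad\sum_{L\subset B}h_L\le N .
\end{equation}
Call two fillings equivalent if they differ by permuting entries within lines.
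Call an equivalence class {\em good} if it contains a filling with no repeated
entry in any column of $D$.

\begin{lem}\label{classes}
The multiplicity $K_{D,\nu}$ is at most the number of good classes of weight
$\nu$. Moreover, $S_D$ is a subquotient of
$\bigotimes_{L\subset A}\operatorname{Sym}^{|L|}\CC^n\otimes
\bigotimes_{L\subset B}\bigwedge^{|L|}\CC^n$.
\end{lem}

\pf The idempotents $\alpha_A$ and $\beta_B$ commute, and
$\alpha_D\beta_D=\alpha_D\,\alpha_A\beta_B\,\beta_D$. Therefore
$$
S_D\subset(\CC^n)^{\otimes D}\alpha_A\beta_B\,\beta_D,
$$
which gives the second statement. Up to sign, the vector $v_F\alpha_A\beta_B$
depends only on the class of $F$, and it is a combination of the basis vectors in
this class. If the class is not good, $\beta_D$ kills each of them. \done

\subsection{Proof of Theorem \ref{hook}}

Take $n=N$. There are $N!/\prod c_j!$ tabloids of weight $(1,\ldots,1)$, so the
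lower bound follows from Corollary \ref{span}.

There are $N!/\prod_L|L|!$ classes of this weight. Recall that
\begin{equation}\label{fact}
a!\ge y^ae^{-y}\qquad(y\ge0).
\end{equation}
Taking $y=h_L/2$ and using (\ref{lines}), we find
$$
\prod_L|L|!\;\ge\;(2e)^{-N}\prod_bh(b)\;\ge\;(4e)^{-N}H_D .
$$
Since $4e<11$, Lemma \ref{classes} gives the upper bound. \done

\section{The Schur module}

\subsection{Character formula}\label{charstate}

{\em Throughout this section the rows are ordered so that $r_1\ge r_2\ge\cdots$.}
Then $h$ weakly decreases down each column. With the convention $x_k=0$ for
$k>n$, define
$$
t_h=\frac1h\sum_{k>h}x_k,\qquad
P_D(x)=\prod_{b\in D}\bigl(x_{u(b)}+t_{h(b)}\bigr).
$$
Call $x$ {\em dominant} if $x_1\ge\cdots\ge x_n\ge0$. For such $x$, both $x_k$
and $t_k$ weakly decrease with $k$.

For vectors $\nu,\mu$ with the same sum, write $\nu\succeq\mu$ if
$\nu_1+\cdots+\nu_k\ge\mu_1+\cdots+\mu_k$ for all $k$. (We do not require $\nu$
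to be decreasing.) For a polynomial $Q$, let $\{Q\}_\mu$ be the sum of the
coefficients in $Q$ of the monomials $x^\nu$ with $\nu\succeq\mu$.

\begin{thm}\label{main}
Let $D$ be any diagram with $N$ squares, and $n\ge1$.\\
(a) For every dominant $x$,
$$
12^{-N}P_D(x)\;\le\;\chi_D(x)\;\le\;12^{N}P_D(x).
$$
(b) For every partition $\mu$ of $N$ with at most $n$ parts,
$$
120^{-N}\{P_D\}_\mu\;\le\;K_{D,\mu}\;\le\;33^{N}\{P_D\}_\mu .
$$
\end{thm}

For example, let $D_3$ be the diagram of \cite{KM}, whose columns are the seven
nonempty subsets of $\{1,2,3\}$. Then
$P_{D_3}=(x_1+t_4)^7(x_2+t_4)^4(x_3+t_4)$.

If some column has more than $n$ squares, then $\chi_D=P_D=0$. So in the proof
we assume that all $c_j\le n$.

\subsection{Upper bound}\label{upper}

We first prove the right inequality of (a). By continuity we may take $x_n>0$.
Put $q_{hk}=x_k/\max(x_k,t_h)$ for $k\in[1,n]$. Then $0<q_{hk}\le1$, and
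\begin{equation}\label{qsum}
\sum_kq_{hk}\le2h,
\end{equation}
since the terms with $k\le h$ and those with $k>h$ each contribute at most $h$.

Let $F$ be a filling with no repeated entry in any column. We have
$$
x^F=\prod_bq_{h(b),F(b)}\cdot\prod_b\max\bigl(x_{F(b)},t_{h(b)}\bigr).
$$
{\bf Claim:} The second product is at most $P_D(x)$.

\smallskip\noindent
Indeed, for nonnegative numbers $y\ge y'$ and $t\le t'$ one has
$$
\max(y,t)\max(y',t')\ \ge\ \max(y',t)\max(y,t').
$$
Since $t_{h(b)}$ weakly increases down each column, sorting the entries of each
column into increasing order does not decrease the product. After sorting,
$F(b)\ge u(b)$, so $x_{F(b)}\le x_{u(b)}$. This proves the Claim.

\smallskip
A good class is determined by a multiset of entries for each line in $A$ and a
set of entries for each line in $B$, with $N$ entries in all. So Lemma
\ref{classes} gives
$$
\chi_D(x)\le P_D(x)\cdot4^N
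\prod_{L\subset A}\prod_k\Bigl(1-\frac{q_{h_L,k}}4\Bigr)^{-1}
\prod_{L\subset B}\prod_k\Bigl(1+\frac{q_{h_L,k}}4\Bigr).
$$
For $0\le q\le1$ we have $(1-q/4)^{-1}\le(4/3)^q$ and $1+q/4\le e^{q/4}$.
By (\ref{lines}) and (\ref{qsum}),
$$
\chi_D(x)\le\bigl(4\cdot\tfrac{16}9\cdot e^{1/2}\bigr)^NP_D(x)\le12^NP_D(x).
$$

\subsection{Degenerating the minors}

Expand $P_D=\sum_{E\subset D}P^E$, where
$$
P^E=\prod_{b\notin E}x_{u(b)}\prod_{b\in E}t_{h(b)} .
$$
We will realize each term, approximately, inside $\chi_D$. The squares outside
$E$ will have a fixed entry, equal to their depth, and Corollary \ref{span} will
be applied to the remaining squares.

Call $E$ {\em admissible} if there is no pair $b\notin E$, $b'\in E$ with
$$
u(b')<u(b)\quad\mbox{and}\quad h(b')\ge h(b).
$$
In that case $D\setminus E$ consists of the top $s_j$ squares of each column $j$,
for certain integers $s_j$, and we define
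$$
Q^E=\frac1{\prod_{b\in E}h(b)}\ \prod_j\Bigl[\,x_1\cdots x_{s_j}\,(c_j-s_j)!\;
e_{c_j-s_j}(x_{s_j+2},\ldots,x_n)\Bigr].
$$
Here $e_a$ is the elementary symmetric polynomial.

\begin{lem}\label{swap}
For each $E_0\subset D$ there is an admissible $E$ such that
$Q^E(x)\ge P^{E_0}(x)$ for all dominant $x$.
\end{lem}

\pf Start with $E=E_0$. If a pair $b,b'$ violates admissibility, replace $b'$ by
$b$ in $E$. This does not decrease $P^E(x)$, because
$x_{u(b')}t_{h(b)}\ge x_{u(b)}t_{h(b')}$. It strictly increases
$\sum_{b\in E}u(b)$, so we eventually reach an admissible $E$.

It remains to see that $Q^E(x)\ge P^E(x)$. The expression
$(c-s)!\,e_{c-s}(x_{s+2},\ldots,x_n)$ is the sum of $x_{k_{s+1}}\cdots x_{k_c}$
over all sequences of distinct indices $\ge s+2$. Whatever the earlier indices
are, the sum of $x_{k_u}$ over the allowed values of $k_u$ is at least
$\sum_{k>u}x_k$. If $b$ is the square of depth $u$, then $u\le c\le h(b)$, so this
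is at least $h(b)\,t_{h(b)}$. \done

\begin{prop}\label{degen}
If $E$ is admissible, then $Q^E\le(2e)^N\chi_D$ coefficientwise.
\end{prop}

\pf Fix a weight $\nu$. Let $\TT$ be the set of tabloids of weight $\nu$ in which
each $T_j$ is the union of $[1,s_j]$ and a subset of $[s_j+2,n]$. The coefficient
of $x^\nu$ in $Q^E$ is
\begin{equation}\label{coef}
|\TT|\ \prod_j(c_j-s_j)!\ \Big/\ \prod_{b\in E}h(b).
\end{equation}

Let $\theta_i$ be the greatest depth of a square of $A\setminus E$ lying in row $i$
or lower, and $\theta_i=0$ if there is none. Then $\theta_1\ge\theta_2\ge\cdots$.
Consider a column $C_j=\{i_1<\cdots<i_c\}$. The integers $u\le s_j$ with
$u\le\theta_{i_u}$ form an interval $[1,a_j]$. Every square of $A\setminus E$ in
this column has depth at most $a_j$.

\medskip\noindent
{\bf Claim:} If $\tau\in\TT$ and $T_j=\{k_1<\cdots<k_c\}$, then
$k_u\le\theta_{i_u}$ if and only if $u\le a_j$.

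\smallskip\noindent
For $u\le s_j$ we have $k_u=u$, and this is the definition of $a_j$. Let $u>s_j$,
so that $k_u>u$ and $b'=(i_u,j)\in E$. Suppose $k_u\le\theta_{i_u}$. Then some
$b\in A\setminus E$ has depth greater than $u$ and lies in a row $i\ge i_u$.
Hence $h(b)=r_i\le r_{i_u}\le h(b')$, contrary to admissibility. This proves the
Claim.

\medskip
Put $\tilde\theta_i=\theta_i+1/(i+1)$, a strictly decreasing sequence. Grade
$\CC[z]$ by real numbers, giving $z_{ik}$ the degree
$\max(0,k-\tilde\theta_i)$. By the Claim, $k_u-\tilde\theta_{i_u}$ is negative for
$u\le a_j$ and positive for $u>a_j$.

Consider the term of $\Delta(C_j,T_j)$ given by a permutation $\pi$ of $[1,c]$,
and let $I=\{u\mid k_{\pi u}>\tilde\theta_{i_u}\}$. The degree of this term is
$$
\sum_{u\in\pi I}k_u-\sum_{u\in I}\tilde\theta_{i_u}
\ \le\ \sum_{u>c-|I|}(k_u-\tilde\theta_{i_u})
\ \le\ \sum_{u>a_j}(k_u-\tilde\theta_{i_u}).
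$$
Equality forces $I=\pi I=[a_j+1,c]$. Conversely, if $\pi$ preserves $[a_j+1,c]$,
then monotonicity gives $I=[a_j+1,c]$, and equality holds. So the part of highest
degree in $\Delta(C_j,T_j)$ is
$$
\Delta\bigl(\{i_1,\ldots,i_{a_j}\},[1,a_j]\bigr)\cdot
\Delta\bigl(\{i_{a_j+1},\ldots,i_c\},\,T_j\setminus[1,a_j]\bigr).
$$

Let $D'$ be obtained from $D$ by deleting the top $a_j$ squares of each column $j$.
We have shown that the part of highest degree in $\Delta_\tau$ is $g\Delta_{\tau'}$,
where $g\ne0$ is independent of $\tau$, and $\tau\mapsto\tau'$ is an injection from
$\TT$ into the tabloids of $D'$. Polynomials whose highest parts are linearly
independent are themselves independent. So Corollary \ref{span}, applied to $D'$,
gives
$$
K_{D,\nu}\ \ge\ |\TT|\ \prod_j(c_j-a_j)!\ \Big/\ H_{D'} .
$$
The squares of $D'\setminus E$ lie in $B$, so $h=c_j$ on those in column $j$.
Therefore
$$
H_{D'}\le2^N\prod_{b\in E}h(b)\ \prod_jc_j^{\,s_j-a_j}.
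$$
On the other hand, by (\ref{fact}),
$$
(c_j-a_j)!\ \ge\ (c_j-s_j)!\,(s_j-a_j)!\ \ge\ (c_j-s_j)!\;c_j^{\,s_j-a_j}e^{-c_j}.
$$
Thus $K_{D,\nu}$ is at least $(2e)^{-N}$ times the number (\ref{coef}). \done

\subsection{Proof of Theorem \ref{main}}

{\bf Part (a).} The upper bound was proved in section \ref{upper}. Given a
dominant $x$, choose $E_0$ with $P^{E_0}(x)\ge2^{-N}P_D(x)$. Lemma \ref{swap} and
Proposition \ref{degen} give $\chi_D(x)\ge(4e)^{-N}P_D(x)$.

\medskip\noindent
{\bf Part (b).} We may assume that $\mu$ has exactly $n$ nonzero parts, since
setting the later variables equal to zero changes neither $K_{D,\mu}$ nor
$\{P_D\}_\mu$. For a homogeneous polynomial $Q$ of degree $N$ with nonnegative
coefficients, put
$$
\gamma(Q)=\inf\,\{\,Q(x)/x^\mu\mid x_1\ge\cdots\ge x_n>0\,\}.
$$
If $\nu\succeq\mu$, then $x^\nu\ge x^\mu$ for all such $x$. Hence
$\{Q\}_\mu\le\gamma(Q)$. For the polynomials $P_D$ and $Q^E$ there is a converse,
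\begin{equation}\label{conv}
\gamma(Q)\le e^N\{Q\}_\mu ,
\end{equation}
which we prove in the Appendix. The upper bound now follows from (a):
$$
K_{D,\mu}\le\gamma(\chi_D)\le12^N\gamma(P_D)\le(12e)^N\{P_D\}_\mu .
$$

For the lower bound, choose $E_0$ with $\{P^{E_0}\}_\mu\ge2^{-N}\{P_D\}_\mu$, and
take $E$ as in Lemma \ref{swap}. Then
$$
e^N\{Q^E\}_\mu\ \ge\ \gamma(Q^E)\ \ge\ \gamma(P^{E_0})\ \ge\ 2^{-N}\{P_D\}_\mu .
$$
By Proposition \ref{degen}, $\{\chi_D\}_\mu\ge(2e)^{-2N}\{P_D\}_\mu$.

If $\nu\succeq\mu$, then the decreasing rearrangement of $\nu$ dominates $\mu$.
So $K_{D,\nu}\le K_{D,\mu}$, as in every representation of $GL(n)$. Since $n\le N$,
there are at most $4^N$ weights $\nu$. Hence
$K_{D,\mu}\ge(16e^2)^{-N}\{P_D\}_\mu$. Finally, $12e<33$ and $16e^2<120$. \done

\subsection{Dimension formula}\label{dimension}

\begin{cor}\label{length}
Suppose that no column of $D$ has more than $n$ squares.\\
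(a) To within a factor $12^N$, the dimension of $S_D$ is
$$
\prod_{b\in D}\max\Bigl(1,\frac n{h(b)}\Bigr).
$$
(b) Let $m=\min(n,\lfloor\sqrt N\rfloor)$. To within a factor $48^N$, the number of
irreducible summands of $S_D$, counted with multiplicity, is
$$
\prod_{b\in D}\max\Bigl(1,\frac m{h(b)}\Bigr).
$$
\end{cor}

\pf Part (a) is Theorem \ref{main}(a) at $x=(1,\ldots,1)$.

For the lower bound in (b), let $D'$ consist of the columns of length at most $m$.
Multiplication by $\prod_{c_j>m}\Delta(C_j,[1,c_j])$ embeds the space of highest
weight vectors of $W_{D'}$ into that of $W_D$. So $S_D$ has at least as many
summands as the $GL(n)$-module $S_{D'}$, and hence as the $GL(m)$-module $S_{D'}$.
Each summand of the latter embeds in $\operatorname{Sym}^{|D'|}(\CC^m\otimes\CC^m)$,
so it has dimension at most $4^N$. Now apply (a) to $D'$ and $m$. The deleted squares
contribute $1$ to the product, and on the other squares deletion can only lower $h$.

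For the upper bound we use the specialization of Berele and Regev \cite{BR}. This is
the ring homomorphism on symmetric functions which sends both the complete and the
elementary symmetric function of degree $a$ to the coefficient of $y^a$ in
$((1+y)/(1-y))^m$. It sends each Schur function $s_\lambda$ to a nonnegative integer,
which is positive if $\lambda_{m+1}\le m$. That condition holds for all partitions of
$N$ with at most $n$ parts. By Lemma \ref{classes}, the number of summands is therefore
at most
$$
\prod_Ly_L^{-|L|}\,(1-y_L)^{-2m}
$$
for any $0<y_L<1$. Take $y_L=\frac12\min(1,h_L/m)$. Then
$(1-y_L)^{-2m}\le4^{2my_L}\le4^{h_L}$, and (\ref{lines}) gives the bound with the
factor $32^N$. \done

There are at most $2^N$ partitions of $N$, so (b) also gives the largest multiplicity
of an irreducible in $S_D$, up to an exponential factor. Our method does not determine
the multiplicity of a prescribed irreducible.

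Let us point out that an exponential error is unavoidable in any formula which
uses only the lengths of the row and column through each square. Let $12$ divide $N$.
Let $D$ be the disjoint union of $N/4$ blocks of size $2\times2$, no two sharing a
row or column. Let $D'$ be the similar union of $N/6$ copies of the diagram with columns
$\{2,3\}$, $\{1,3\}$, $\{1,2\}$. All rows and columns of both have length $2$, and
$P_D=P_{D'}$. But $\dim\Sp_D=N!/12^{N/4}$, while Theorem \ref{hook} gives
$$
\dim\Sp_{D'}\ \ge\ N!/36^{N/6}\ =\ (4/3)^{N/12}\dim\Sp_D .
$$

\section{The space of simplices}

\subsection{Degree formula}\label{degstate}

Now let the rows of $D$ lie in $[1,n]$, in any order. For $C\subset[1,n]$ write
$\bar C=[1,n]\setminus C$, and put
$$
R=\bigcup_jC_j\times\bar C_j,\qquad d=|R| .
$$
Let $X_{ik}$ be the matrix unit taking $v_i$ to $v_k$. The stabilizer of
$(V_{C_j})_j$ consists of the invertible matrices in the span of the $X_{ik}$ with
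$(i,k)\notin R$. Hence $\dim\FF_D=d$.

The {\em matching polytope} $M(C)$ is the set of nonnegative real arrays supported
on $C\times\bar C$ whose row and column sums are all at most $1$. Define the
Minkowski sum
$$
M_D=\sum_jM(C_j)\ \subset\ \RR^R .
$$

\begin{thm}\label{degree}
For every diagram $D$ with rows in $[1,n]$,
$$
4^{-d}\vol M_D\ \le\ \frac{\deg\FF_D}{d!}\ \le\ 16^{d}\vol M_D .
$$
\end{thm}

By (\ref{hilbert}), the middle term is the leading coefficient of $\dim S_{mD}$.
Note that $d\le n(n-1)$, however many columns there are.

\subsection{Commuting root vectors}

We prove the upper bound by means of the PBW filtration, in the spirit of Feigin,
Fourier and Littelmann \cite{FFL}.

Let $v_C=\bigwedge_{i\in C}v_i$ and $v=\bigotimes_jv_{C_j}^{\otimes m}$. Then $W_{mD}$
is the space of linear functions on the span $U(\mathfrak{gl}_n)v$ of the orbit of $v$.
Filter this span by degree in the enveloping algebra. The associated graded space is a
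quotient of the polynomial ring in the $X_{ik}$. Only the variables with $(i,k)\in R$
are needed, since the others preserve the line $\CC v$.

For a random subset $I\subset[1,n]$, a given element of $R$ lies in $I\times\bar I$
with probability $1/4$. So we may successively choose a partition
$R=R_1\sqcup R_2\sqcup\cdots$ with $R_s\subset I_s\times\bar I_s$, in which each $R_s$
takes at least a quarter of the remaining elements. Then
$$
\sum_ss\,|R_s|=\sum_s\bigl(|R_s|+|R_{s+1}|+\cdots\bigr)\le\sum_s(3/4)^{s-1}d\le4d .
$$

The operators $X_{ik}$ with $(i,k)\in R_s$ commute. Acting on a wedge of basis vectors,
each removes an index in $I_s$ and inserts an index outside $I_s$. So a product of them
kills $v_C$, unless its pairs $(i,k)$ lie in $C\times\bar C$ and have distinct first and
distinct second coordinates. By the Leibniz rule, a monomial $X^a$ with $a$ supported
on $R_s$ kills $v$ unless $a\in mM_D$.

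Let $M_s=M_D\cap\RR^{R_s}$. Counting the monomials which survive in the associated
graded space, we get
$$
\dim S_{mD}\le\prod_s\#\bigl(mM_s\cap\ZZ^{R_s}\bigr).
$$
Letting $m\to\infty$ gives $\deg\FF_D/d!\le\prod_s\vol M_s$. Since $M_D$ is convex and
contains $0$, it contains the product of the polytopes $2^{-s}M_s$. Hence
$\prod_s\vol M_s\le2^{4d}\vol M_D$, as required.

\subsection{A Gaussian integral}

For the lower bound we degenerate $\FF_D$, and estimate the integral of a K\"ahler
volume form. The combination of matrix scaling with Gaussian determinants is familiar
from estimates for permanents; compare \cite{LSW}, \cite{Ba}.

\medskip\noindent
{\bf Degeneration.}
Substitute $z=1+y$, where $1$ is the $n\times n$ identity matrix. The part of lowest
degree in $\Delta(C,T)$ is, up to sign, the minor of $y$ on the rows $C\setminus T$ and
columns $T\setminus C$. These minors are the Pl\"ucker coordinates on the big cell
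$\CC^{C\times\bar C}$ of the Grassmannian. Let $Z\subset\Gr(D)$ be the closure of the
image of the embedding
$$
\CC^R\to\prod_j\CC^{C_j\times\bar C_j},\qquad y\mapsto\bigl(y|_{C_j\times\bar C_j}\bigr)_j .
$$
Taking lowest parts shows that $\dim W_{mD}$ is at least the value at $m$ of the Hilbert
function of $Z$. Since $\dim Z=d$, we get $\deg\FF_D\ge\deg Z$.

\medskip\noindent
{\bf Scaling.}
Let $p$ be an interior point of $M_D$. For a decomposition $p=\sum_jp^j$ with
$p^j\in M(C_j)$, consider the numbers
$$
p^j_{ik},\qquad f^j_i=1-\sum_kp^j_{ik},\qquad g^j_k=1-\sum_ip^j_{ik}
\qquad(i\in C_j,\ k\in\bar C_j).
$$
The relative interior of a Minkowski sum is the sum of the relative interiors, so for
some decomposition all these numbers are positive. Choose the decomposition maximizing the
sum of $-s\log s$, where $s$ runs over these numbers. They are again all positive, because
$-s\log s$ has infinite slope at $0$. Lagrange's conditions then give
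\begin{equation}\label{scale}
p^j_{ik}=\sigma_{ik}\,f^j_i\,g^j_k
\end{equation}
for positive numbers $\sigma_{ik}$ independent of $j$.

Introduce coordinates $\zeta$ on $\CC^R$ by $y_{ik}=\sqrt{\sigma_{ik}}\,\zeta_{ik}$, and let
$Y_j$ be the $C_j\times\bar C_j$ matrix with entries $\sqrt{p^j_{ik}}\,\zeta_{ik}$. By
(\ref{scale}), $Y_j$ is obtained from $y|_{C_j\times\bar C_j}$ by rescaling rows and columns.
Such a rescaling extends to an automorphism of the Grassmannian. Hence
$\log\det(1+Y_jY_j^*)$ is the potential of a Fubini--Study form representing the Pl\"ucker
class, and
$$
\frac{\deg Z}{d!}=\pi^{-d}\int_{\CC^R}\det\mathcal H(\zeta)\,d\zeta ,
$$
where $\mathcal H$ is the complex Hessian of $\sum_j\log\det(1+Y_jY_j^*)$, and $d\zeta$ is
Lebesgue measure.

\medskip\noindent
{\bf The estimate.}
The complex Hessian of $\log\det(1+YY^*)$ at $Y=Y_j$ is the Hermitian form of the positive
operator
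$$
G_j:\ W\mapsto(1+Y_jY_j^*)^{-1}\,W\,(1+Y_j^*Y_j)^{-1}.
$$
Let $G=\bigoplus_jG_j$, and let $U:\CC^R\to\bigoplus_j\CC^{C_j\times\bar C_j}$ be the isometry
given by $(Uw)^j_{ik}=\sqrt{p^j_{ik}/p_{ik}}\;w_{ik}$. Then
$$
\det\mathcal H=\det(U^*GU)\prod_{R}p_{ik}.
$$

For a positive operator $\Theta$ and a unit vector $w$, concavity of the logarithm gives
$\langle(\log\Theta)w,w\rangle\le\log\langle\Theta w,w\rangle$. We apply this first to $G$ and
the images under $U$ of an orthonormal eigenbasis of $U^*GU$. We then apply it to
$1+Y_jY_j^*$, $1+Y_j^*Y_j$ and the coordinate vectors. This gives
\begin{align*}
\log\det(U^*GU)&\ \ge\ \tr\bigl(U^*(\log G)\,U\bigr)\\
&\ =\ -\sum_{j,i,k}\frac{p^j_{ik}}{p_{ik}}
\Bigl(\bigl[\log(1+Y_jY_j^*)\bigr]_{ii}+\bigl[\log(1+Y_j^*Y_j)\bigr]_{kk}\Bigr)\\
&\ \ge\ -\sum_{j,i,k}\frac{p^j_{ik}}{p_{ik}}
\Bigl(\log\bigl(1+(Y_jY_j^*)_{ii}\bigr)+\log\bigl(1+(Y_j^*Y_j)_{kk}\bigr)\Bigr).
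\end{align*}

Let $\mathbf E$ denote the mean for the Gaussian measure $\pi^{-d}e^{-|\zeta|^2}d\zeta$.
The means of $(Y_jY_j^*)_{ii}$ and $(Y_j^*Y_j)_{kk}$ are a row sum and a column sum of $p^j$,
so they are at most $1$. The coefficients $p^j_{ik}/p_{ik}$ add up to $d$. By Jensen's
inequality, $\mathbf E\log\det(U^*GU)\ge-d\log4$. Using Jensen's inequality again,
$$
\frac{\deg Z}{d!}=\mathbf E\bigl[e^{|\zeta|^2}\det\mathcal H\bigr]
\ \ge\ \exp\bigl(d+\mathbf E\log\det\mathcal H\bigr)
\ \ge\ (e/4)^d\prod_Rp_{ik}.
$$

By continuity, this holds for the point $p\in M_D$ at which $\prod p_{ik}$ is largest.
Differentiating at that point shows that $M_D$ lies in the simplex
$\{w\ge0\mid\sum w_{ik}/p_{ik}\le d\}$. Hence
$$
\vol M_D\le\frac{d^d}{d!}\prod_Rp_{ik}\le e^d\prod_Rp_{ik}\le4^d\,\frac{\deg\FF_D}{d!}.
$$
This completes the proof of Theorem \ref{degree}. \done

\subsection{Characteristic numbers}

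The enumerative geometry of triangles is due to Schubert; see \cite{CF}. In higher
dimensions we obtain the following.

\begin{cor}
Let $d=n(n-1)$, and let $C_1,\ldots,C_d$ be proper nonempty subsets of $[1,n]$, not
necessarily distinct. Let $\Lambda_j\subset\PP^{n-1}$ be general linear subspaces of
codimension $|C_j|$. Let $\mathcal N$ be the number of nondegenerate simplices in
$\PP^{n-1}$, with vertices labeled by $[1,n]$, whose face $C_j$ meets $\Lambda_j$ for every $j$.
Then
$$
(4e)^{-d}\,\mathcal V\ \le\ \mathcal N\ \le\ (16e)^d\,\mathcal V,
$$
where the mixed volume $\mathcal V$ is the coefficient of $m_1\cdots m_d$ in
$\vol\bigl(\sum_jm_jM(C_j)\bigr)$, the volume being taken in $\RR^d$.
\end{cor}

\pf Let $\FF$ be the configuration variety whose columns are all the nonempty subsets of
$[1,n]$. Let $L_j$ be the pull-back to $\FF$ of the Pl\"ucker class of the factor $C_j$.
By Kleiman's transversality theorem, $\mathcal N=L_1\cdots L_d$. This is the coefficient of
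$m_1\cdots m_d$ in $\phi(m)=(\sum m_jL_j)^d/d!$. Put $\psi(m)=\vol(\sum m_jM(C_j))$.

If $|R|<d$, then $\phi$ and $\psi$ vanish identically. Otherwise, for positive integers $m_j$,
let $D$ have the columns $C_j$ with multiplicities $m_j$. The projection $\FF\to\FF_D$ is
birational, since both generic stabilizers are the diagonal torus. So Theorem \ref{degree}
gives $4^{-d}\psi\le\phi\le16^d\psi$ at such points. By homogeneity and continuity, this holds
at all positive real points. Now apply Proposition \ref{gurvits} to $\phi$ and to $\psi$. \done

\section{Appendix: Values and coefficients}

It remains to prove inequality (\ref{conv}). We use a generalization of the van der Waerden
inequality for permanents.

Call a homogeneous polynomial with nonnegative coefficients {\em stable} if it does not vanish
when all its variables lie in the open upper half-plane. Nonzero linear forms with nonnegative
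coefficients are stable, as are elementary symmetric polynomials. Stability is preserved by
products, and by substituting such linear forms for the variables. In particular, $P_D$ and
$Q^E$ are stable or zero.

\begin{prop}[Gurvits]\label{gurvits}
Let $f(y_1,\ldots,y_N)$ be homogeneous of degree $N$. Suppose that $f$ is stable, or is the
volume polynomial of $N$ convex bodies in $\RR^N$, or of $N$ nef divisors on an irreducible
projective variety of dimension $N$. Put
$$
\Capa(f)=\inf_{y>0}\frac{f(y)}{y_1\cdots y_N}.
$$
Then the coefficient of $y_1\cdots y_N$ in $f$ lies between $e^{-N}\Capa(f)$ and $\Capa(f)$.
\end{prop}

Gurvits \cite{G} proves this for all strongly log-concave polynomials. The three kinds of
polynomial listed are Lorentzian, and hence strongly log-concave \cite{BH}.

\begin{lem}
Let $\mu$ be a partition of $N$ with exactly $n$ nonzero parts. If $Q(x_1,\ldots,x_n)$ is stable
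of degree $N$, then $\gamma(Q)\le e^N\{Q\}_\mu$.
\end{lem}

\pf We may assume that $\gamma=\gamma(Q)>0$. The function
$$
\varphi(w)=\log Q(e^{w_1},\ldots,e^{w_n})-\mu\cdot w-\log\gamma
$$
is convex on $\RR^n$, and nonnegative on the cone $\mathcal K=\{w_1\ge\cdots\ge w_n\}$. Separate
its open epigraph from $\mathcal K\times\{0\}$ by a hyperplane. This gives $\eta\in\RR^n$ with
$\varphi(w)\ge\eta\cdot w$ everywhere, and $\eta\cdot w\ge0$ on $\mathcal K$. Put $\xi=\mu+\eta$.
Then $\xi\succeq\mu$, and
$$
Q(x)\ge\gamma\,x^\xi\qquad\mbox{for all }x>0 .
$$
Letting $x_k\to0$ shows that $\xi_k\ge0$.

Cut the real interval $[0,N]$ into consecutive intervals $J_1,\ldots,J_n$ of lengths
$\xi_1,\ldots,\xi_n$. Let $\ell_{ka}$ be the length of the part of $J_k$ lying between $a-1$ and
$a$. Define linear forms
$$
x_k(y)=\frac1{\xi_k}\sum_{a=1}^N\ell_{ka}\,y_a\quad\mbox{if }\xi_k>0,
\qquad x_k(y)=y_N\quad\mbox{if }\xi_k=0 .
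$$
The inequality of arithmetic and geometric means gives $x(y)^\xi\ge y_1\cdots y_N$. So the stable
polynomial $Q(x(y))$ has capacity at least $\gamma$. By Proposition \ref{gurvits}, its coefficient
of $y_1\cdots y_N$ is at least $e^{-N}\gamma$.

For each $\nu$, the coefficient of $y_1\cdots y_N$ in $x(y)^\nu$ is at most $1$, since
$x_k(1,\ldots,1)=1$. For $k<n$, a variable $y_a$ with $a\le\mu_1+\cdots+\mu_k$ occurs only in
$x_1(y),\ldots,x_k(y)$, because $\xi\succeq\mu$ and $a<N$. So this coefficient vanishes unless
$\nu\succeq\mu$. Summing over the monomials of $Q$, we conclude that
$e^{-N}\gamma\le\{Q\}_\mu$. \done

\end{document}
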